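\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\NN{\mathbb{N}}
\DeclareMathOperator{\rad}{rad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}

\title{Counting $abc$ triples two at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Bernert's bound for the exceptional set in the $abc$ conjecture. The Fourier analysis in the earlier proofs is replaced by one application of the Cauchy--Schwarz inequality, and the only arithmetic result we quote is the divisor bound.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{triple} we mean a solution of $a+b=c$ in coprime positive integers. For $\lambda>0$, put
\[
N_\lambda(X)=\#\{\text{triples } (a,b,c):\ c\le X,\ \rad(abc)<c^{\lambda}\}.
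\]
The $abc$ conjecture says that $N_\lambda(X)$ stays bounded if $\lambda<1$.\footnote{A proof of the conjecture was very recently announced \cite{OAI}. We have not examined it, and nothing here depends on it.} Browning, Lichtman and Ter\"av\"ainen \cite{BLT} were the first to beat the trivial bound $X^{2\lambda/3+\varepsilon}$ for $\lambda$ near $1$. Bernert \cite{Ber} shortened their argument and obtained the exponent $(23\lambda+3)/40$ for $\lambda\in(0,2)$. The joint paper \cite{BBLT} gives his proof in full, and also reaches the exponent $0.6$ for $\lambda<1$ by a computer optimization.

Bernert's proof reduces the problem to a family of monomial equations in many variables. These are then treated by the geometry of numbers and by the second and fourth moments of exponential sums. Here we obtain his theorem without any of these three steps, by comparing the triples themselves in pairs.

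\begin{theorem}\label{thm}
For every $\lambda>0$ we have
\[
N_\lambda(X)\ll_{\lambda,\varepsilon} X^{\theta+\varepsilon},\qquad\text{where }\ \theta=\max\left(\frac{23\lambda+3}{40},\ \lambda-1\right).
\]
The first term is the larger one for all $\lambda\in(0,2)$. Thus $N_1(X)\ll_\varepsilon X^{0.65+\varepsilon}$, and $N_\lambda(X)=o(X^{2\lambda/3})$ whenever $9/11<\lambda<3$.
\end{theorem}

For $\lambda\ge2$, the last assertion is deduced in \cite{Ber} from a stronger theorem of Kane \cite{Kane}, which we do not need. We keep Bernert's plan of playing two bounds against each other. Our first bound is effective when many primes divide $abc$ exactly once, and our second when one of $a,b,c$ contains a perfect power with large radical. If neither happens, the radical of $abc$ has to be small. The main new step is the direct proof of the second bound, Proposition~\ref{prop:pairs}. We make no attempt to improve the numerical record of \cite{BBLT}.

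\subsection*{Notation}
The relation $x\sim X$ stands for $X\le x<2X$. We write $U\lessapprox V$ if $U\ll_\varepsilon X^\varepsilon V$ for every $\varepsilon>0$. The divisor bound is the statement that $n\in\NN$ has $O_\varepsilon(n^\varepsilon)$ divisors. For $n\in\NN$, we let $n_i$ be the product of the primes dividing $n$ exactly $i$ times, so that $n=\prod_i n_i^i$ and $\rad(n)=\prod_i n_i$.

\section{A dyadic reduction}

Given a triple, put $q=\max(a_2,b_2,c_2)$. Let $h$ be the largest value of $\rad(x)$ among all factorizations
\[
n=ux^j\qquad\text{with }\ n\in\{a,b,c\},\quad j\ge2,\quad \gcd(u,x)=1.
\]
The choices $x^j=n_i^i$ and $x^j=(n_2n_4^2)^2$ show that $n_i\le h$ for $i\ge2$ and that $n_2n_4\le h$.

Fix powers of two $X,A,B,C,P,Q,H\ge1$, put $R=ABC$, and let $T$ be the number of triples with
\begin{gather*}
c\sim X,\qquad \rad(a)\sim A,\qquad \rad(b)\sim B,\qquad \rad(c)\sim C,\\
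a_1b_1c_1\sim P,\qquad q\sim Q,\qquad h\sim H.
\end{gather*}
The triples counted by $N_\lambda(X_0)$ are covered by $O((\log X_0)^7)$ such classes, each with $X\le X_0$ and $R<(2X)^\lambda$. So Theorem~\ref{thm} follows once we show that
\begin{equation}\label{eq:goal}
T\lessapprox (R^{23}X^3)^{1/40}+R/X.
\end{equation}

From now on we consider only the triples in one non-empty class. Note that $Q\le H$. For $n\in\{a,b,c\}$ we have
\[
\rad(n)^2\le n\,n_1\qquad\text{and}\qquad \rad(n)^5\le n\,n_1^4n_2^3n_3^2n_4\le n\,n_1^4\,q\,h^4.
\]
Multiplying over the three values of $n$ gives
\begin{equation}\label{eq:sizes}
R^2\ll X^3P\qquad\text{and}\qquad R^5\ll X^3(PQ)^4H^{12}.
\end{equation}

We shall also use a weak form of an estimate of de Bruijn \cite{dB}, which follows in one line from Rankin's trick:
\begin{equation}\label{eq:rankin}
\sum_{\substack{n\le 8X^3\\ \rad(n)\le Y}}1\le\sum_{n=1}^{\infty}\frac{(8X^3)^\varepsilon\, Y}{n^\varepsilon\rad(n)}=(8X^3)^\varepsilon\, Y\prod_p\left(1+\frac1{p(p^\varepsilon-1)}\right)\ll_\varepsilon X^{3\varepsilon}Y.
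\end{equation}
Since any two entries of a triple determine the third, this yields the trivial bound
\begin{equation}\label{eq:trivial}
T\lessapprox\min(AB,AC,BC).
\end{equation}

\section{The two comparisons}

We first compare triples for which $abc$ has a large divisor in common. The resulting estimate is essentially a case of \cite[Prop.~4.1]{BBLT}, where it is derived from a lattice point bound of Heath-Brown \cite[Lemma~3]{HB}. We use only the spacing of fractions, a standard argument that also appears in \cite[Prop.~11.6]{HL}.

\begin{prop}\label{prop:spacing}
For $K\in\{1,Q\}$ we have
\[
T\lessapprox\frac{R}{PK}+\frac{RK}{X}.
\]
\end{prop}

\begin{proof}
We count the triples with $a\le b$, the others being handled symmetrically. Write $abc=dm$, where $m=a_1b_1c_1$ if $K=1$ and $m=a_1b_1c_1q^2$ otherwise. Then $m\ll PK^2$ and $\rad(d)\ll R/(PK)$. Factor $d=uvw$ with $u\mid a$, $v\mid b$ and $w\mid c$. By \eqref{eq:rankin} and the divisor bound, there are $\lessapprox R/(PK)$ possibilities for $(u,v,w)$.

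If two different triples give the same $(u,v,w)$, then $ac'-a'c=ab'-a'b$ is non-zero and divisible by each of the pairwise coprime numbers $u,v,w$, hence by $d$. The fractions $a/c$ belonging to a given $(u,v,w)$ are therefore at least $d/(4X^2)$ apart. As $b\ge c/2$, they also satisfy
\[
0<\frac ac=\frac{dm}{bc^2}\ll\frac{dPK^2}{X^3}.
\]
So there are $O(1+PK^2/X)$ of them, and the claim follows.
\end{proof}

Next we compare triples that have one entry in common. The argument is a double count in the style of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. Its arithmetic input, the factorization of $x^j-x'^j$, is the one behind the fourth moment estimate in \cite[Prop.~3]{Ber}, which in turn goes back to \cite{BLT}.

\begin{prop}\label{prop:pairs}
We have $T^3\lessapprox R^2/H$.
\end{prop}

\begin{proof}
For each triple, choose a factorization $n=ux^j$ that attains $h$, taking $j=2$ if $x=1$. At the cost of a factor $O(\log X)$ in $T$, we may assume that the exponent $j$ and the position of $n$ are the same for all triples. After permuting $a,b,c$, and $A,B,C$ with them, we then have
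\[
a=ux^j,\qquad \rad(u)\ll A/H,\qquad c=a\pm b
\]
with a fixed sign. By \eqref{eq:rankin}, the pair $(b,u)$ takes $\lessapprox AB/H$ values. Let $E$ be the number of ordered pairs of different triples with the same $(b,u)$. The Cauchy--Schwarz inequality gives
\[
T^2\lessapprox\frac{AB}{H}\,(T+E).
\]

Every pair counted by $E$ satisfies
\[
c-c'=u(x^j-x'^j)\ne0.
\]
There are $\lessapprox C^2$ choices for $(c,c')$ by \eqref{eq:rankin}, and then $\lessapprox1$ choices for the divisors $u$ and $t=x-x'$ of $c-c'$. Since $j\ge2$ and $t\neq0$, the expression $(x'+t)^j-x'^j$ is strictly monotonic for $x'>\max(0,-t)$. Hence these choices determine $x'$ and $x$, and with them both triples. This shows that $E\lessapprox C^2$.

Finally, \eqref{eq:trivial} gives $T^2\lessapprox AC\cdot BC$ and $TC^2\lessapprox AB\cdot C^2$, so that
\[
T^3\lessapprox\frac{AB}{H}\,(T^2+TC^2)\lessapprox\frac{AB}{H}\cdot ABC^2=\frac{R^2}{H}.\qedhere
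\]
\end{proof}

\section{The final count}

\begin{proof}[Proof of Theorem~\ref{thm}]
We have to verify \eqref{eq:goal}. If $PQ^2\le X$, then Proposition~\ref{prop:spacing} with $K=Q$ gives $T\lessapprox R/(PQ)$. Together with Proposition~\ref{prop:pairs} and \eqref{eq:sizes}, this yields
\[
T^{40}\lessapprox\left(\frac{R}{PQ}\right)^4\left(\frac{R^2}{H}\right)^{12}\ll R^{23}X^3.
\]

If $PQ^2>X$, the same choice of $K$ gives $T\lessapprox RH/X$, and so $T^4\lessapprox R^3/X$ by Proposition~\ref{prop:pairs}. Taking $K=1$ instead, we get either $T\lessapprox R/X$, which suffices, or $T\lessapprox R/P\ll X^3/R$ by \eqref{eq:sizes}. In the latter case
\[
T^{40}\lessapprox\left(\frac{R^3}{X}\right)^9\left(\frac{X^3}{R}\right)^4=R^{23}X^3.\qedhere
\]
\end{proof}

\emph{Remark.} The threshold $9/11$ comes only from the choice of the fifth power in \eqref{eq:sizes}. For a fixed $k\ge3$, put $e=\frac32(k-1)(k-2)$. The inequality $\rad(n)^k\le n\prod_{i<k}n_i^{k-i}$ gives $R^k\ll X^3P^{k-1}H^e$. By Proposition~\ref{prop:spacing} with $K=1$ and Proposition~\ref{prop:pairs}, either $T\lessapprox R/X$ or
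\[
T^{3e+k-1}\lessapprox(R/P)^{k-1}(R^2/H)^e\ll R^{2e-1}X^3.
\]
Both bounds save a power over $X^{2\lambda/3}$ when $9/(2k+1)<\lambda<3$. Hence $N_\lambda(X)=o(X^{2\lambda/3})$ for every $\lambda\in(0,3)$. The two propositions of \cite{Ber} would serve equally well for this deduction.

\begin{thebibliography}{BBLT}

\bibitem[Ber]{Ber}
C.~Bernert, \emph{The exceptional set in the $abc$ conjecture}, arXiv:2506.13364 (2025).

\bibitem[BBLT]{BBLT}
C.~Bernert, T.~Browning, J.~D. Lichtman and J.~Ter\"av\"ainen, \emph{Bounds on the exceptional set in the $abc$ conjecture}, arXiv:2410.12234 (merged version of \cite{BLT} and \cite{Ber}).

\bibitem[BLT]{BLT}
T.~Browning, J.~D. Lichtman and J.~Ter\"av\"ainen, \emph{Bounds on the exceptional set in the $abc$ conjecture}, arXiv:2410.12234v1 (2024).

\bibitem[dB]{dB}
N.~G. de Bruijn, \emph{On the number of integers $\le x$ whose prime factors divide $n$}, Illinois J. Math. \textbf{6} (1962), 137--141.

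\bibitem[HB]{HB}
D.~R. Heath-Brown, \emph{Diophantine approximation with square-free numbers}, Math. Z. \textbf{187} (1984), 335--344.

\bibitem[HL]{HL}
P.-C. Hu and Y.~Luan, \emph{Auxiliary vectors and determinant corrections in the Subspace Theorem}, arXiv:2612.12300 (2026).

\bibitem[Kan]{Kane}
D.~M. Kane, \emph{On the number of $ABC$ solutions with restricted radical sizes}, J. Number Theory \textbf{154} (2015), 32--43.

\bibitem[KST]{KST}
T.~K\H{o}v\'ari, V.~T. S\'os and P.~Tur\'an, \emph{On a problem of K.~Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem[OAI]{OAI}
OpenAI, \emph{The $abc$ conjecture}, preprint, 11 December 2026 (as cited in arXiv:2612.20200).

\end{thebibliography}

\end{document}
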